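\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{defi}{Definition}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{ex}[defi]{Example}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\var}{\operatorname{var}}

\title{Garside normal forms and the complexity of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Benardete, Gutierrez and Nitecki, extended by Calvez to the dual Garside structure, says that a curve which is standard before and after the action of a braid stays standard along its left normal form. We replace this statement by an optimal inequality which holds for all closed curves, simple or not, and for both Garside structures. The excess of a curve counts its surplus intersections with a fixed system of arcs, and we show that its total variation along a normal form is at most the sum of its initial and final values. In the dual case this follows from a stronger fact: the length of a conjugacy class of the free group is a submodular function on the braid group. As an application, a greedy algorithm untangles any system of curves in the least possible number of steps.
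\end{abstract}

\maketitle

\section{Introduction}

The braid group $B_n$ acts on the closed curves of the $n$-times punctured disk. It also has two well-known Garside structures: the classical one, with Garside element $\Delta$ \cite{elrifaimorton}, \cite{echlpt}, and the dual one, with Garside element $\delta$ \cite{bkl}. Each of them assigns a left normal form to every braid. This paper is about what happens to a curve when the factors of a normal form act on it one after the other.

Throughout, a \emph{curve} is a free homotopy class of closed paths which are not null-homotopic; it need not be simple. A \emph{system} is a finite list of curves. Braids act on the right, and $\cC^x$ is the image of $\cC$ under $x$.

For the classical structure we use the disk $D_n$ with punctures $1,\ldots,n$ on the real line. A simple curve in $D_n$ is \emph{standard}, or round, if it is represented by a circle. For the dual structure we use the unit disk $D_n^*$ with $n$ punctures equally spaced on the circle of radius $\frac12$ and numbered clockwise. A simple curve in $D_n^*$ is \emph{standard} if it is represented by a graph $\rho=\rho(\theta)$ in polar coordinates. When both structures are treated at once, $\Omega$ stands for $\Delta$ or $\delta$.

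The following theorem is due to Benardete, Gutierrez and Nitecki in the classical case (see also Lee and Lee \cite{leelee}) and to Calvez in the dual case.

\begin{thm}[\cite{bgn}, \cite{calvez}]\label{old}
Let $x=\Omega^px_1\cdots x_r$ be in left normal form, and let $C$ be a simple curve. If $C$ and $C^x$ are standard, then so is $C^{\Omega^px_1\cdots x_m}$ for $m=1,\ldots,r$.
\end{thm}

This result underlies the Garside-theoretic algorithms for the reducibility problem, and it has been developed in two directions. The first is algebraic. Lee and Lee \cite{leelee} showed, for the classical structure, that the positive braids making a given curve standard form a lattice. Godelle \cite{godelle} extended the theorem to parabolic subgroups of Artin-Tits groups of spherical type, and Gonz\'alez-Meneses and Marin \cite{gmm} studied parabolic subgroups for further Garside structures. In these statements a curve, or a subgroup, is either standard or not.

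The second direction relates the shape of a curve to Garside length. Gonz\'alez-Meneses and Wiest \cite{gmw} measure a curve by the canonical length of its minimal standardizer, and Wiest \cite{wiestlength} and Ito and Wiest \cite{itowiest} read the infimum and the supremum of a braid from the extreme labels of its curve diagram. These quantities do not determine the number of intersections of a curve with a fixed arc, which may be exponentially larger. We shall control this number itself.

\begin{defi}\label{defexcess}
{\rm (a)} For a curve $C$ in $D_n$, let $i(C)$ be its minimal number of intersections with the real line. Its \emph{excess} is $e(C)=i(C)-2$. The excess of a system is the sum of the excesses of its curves.

{\rm (b)} The \emph{walls} of $D_n^*$ are the $n$ radial segments from the punctures to the boundary. The \emph{length} $\|C\|$ of a curve in $D_n^*$ is its minimal number of intersections with the walls, and the length of a system is the sum of the lengths of its curves. The \emph{excess} of a system $\cC$ is $e(\cC)=\|\cC\|-\min_{y\in B_n}\|\cC^y\|$.
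\end{defi}

The walls are those of \cite{itowiest}, and $\|C\|$ is the cyclically reduced length of $C$ in the usual basis of the free group $\pi_1(D_n^*)$. In both settings the excess is an even nonnegative integer, invariant under $\Omega$, and a simple curve has excess zero if and only if it is standard. Our main result is the following.

\begin{thm}\label{main}
Fix the classical or the dual structure. Let $\cC$ be any system of curves, let $x=\Omega^px_1\cdots x_r$ be any braid in left normal form, and put $e_m=e(\cC^{\Omega^px_1\cdots x_m})$ for $m=0,\ldots,r$. Then
\begin{equation}\label{ineq}
\sum_{m=1}^r|e_m-e_{m-1}|\leqslant e_0+e_r=e(\cC)+e(\cC^x).
\end{equation}
In particular $e_m\leqslant e(\cC)+e(\cC^x)$ for all $m$. The sequence $(e_m)$ is nondecreasing if $e(\cC)=0$, and nonincreasing if $e(\cC^x)=0$.
\end{thm}

Theorem \ref{old} is the case of a simple curve with $e_0=e_r=0$. Moreover, \eqref{ineq} is the only restriction on the sequence $(e_m)$ which holds for all systems and all $n$.

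\begin{thm}\label{optimal}
The following hold for each of the two structures.

{\rm (a)} Every sequence $e_0,\ldots,e_r$ of even nonnegative integers satisfying \eqref{ineq} arises as in Theorem \ref{main}, for some $n$ and some system of disjoint simple curves.

{\rm (b)} Every triple $(a,b,c)$ of even nonnegative integers with $b\leqslant a+c$ is equal to $(e_0,e_m,e_r)$ for some $m$, some braid in $B_5$ and a single simple curve.
\end{thm}

We do not determine which whole sequences come from a single curve.

The source of \eqref{ineq} is a property of the lattice operations $\wedge$ and $\vee$ of the prefix order. A function $f$ on $B_n$ is \emph{submodular} if
\begin{equation}\label{submod}
f(x\wedge y)+f(x\vee y)\leqslant f(x)+f(y)\qquad\text{for all }x,y.
\end{equation}
For a curve $C$ in $D_n$, let $T(C)$ be the number of times a reduced representative reverses its horizontal direction (see Subsection \ref{wordsartin}).

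\begin{thm}\label{thmsub}
{\rm (a)} For every curve $C$ in $D_n$, the function $x\mapsto T(C^x)$ is submodular for the classical structure.

{\rm (b)} For every curve $C$ in $D_n^*$, the function $x\mapsto\|C^x\|$ is submodular for the dual structure.
\end{thm}

The proofs can be outlined as follows. In any Garside group, \eqref{submod} needs to be checked only on simple elements, and it bounds the variation of $f$ along normal forms as soon as $f$ is invariant under the Garside element. In the dual case, the change of length under a simple element is a sum of cut functions on noncrossing partitions, and each of these is submodular. In the classical case the excess is not submodular (Example \ref{counter}). We write it as $T-2+2P$, where $P$ counts the bending points of \cite{calvez}, and we treat the two terms separately.

Several of the ideas have a history. The persistence of a bending point along a normal form is the heart of Calvez's proof of Theorem \ref{old}; we need a version which counts all of them, in both directions of time. Computing a change of length from cuts goes back to Whitehead \cite{whitehead}. Theorem \ref{thmsub} was suggested by the exchange of surfaces in an infinite cyclic cover, familiar from the Kakimizu complex \cite{ps}. Submodular functions on $\mathbb Z^n$ which are invariant under diagonal translation are among Murota's L-convex functions \cite{murota}, extended by Hirai \cite{hirai} to certain modular lattices. Our general lemmas are modelled on that theory, although the lattices considered here are not modular in general.

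Section \ref{prelim} contains these general lemmas. Sections \ref{artin} and \ref{dual} prove Theorems \ref{main} and \ref{thmsub} in the classical and in the dual case, and Section \ref{sharp} proves Theorem \ref{optimal}. Section \ref{algo} gives the untangling algorithm.

\section{Submodular functions and taut curves}\label{prelim}

\subsection{Submodular functions on a Garside group}
In this subsection $G$ is any Garside group and $\Delta$ is its Garside element. We use the following standard facts \cite{ddgkm}. The prefix order, in which $x\pre y$ means that $x^{-1}y$ is positive, is a lattice order. It is invariant under left multiplication by $G$ and under right multiplication by $\Delta^{\pm1}$. The simple elements are the $s$ with $1\pre s\pre\Delta$, and $\sup x$ is the least $k$ with $x\pre\Delta^k$. If $x=\Delta^px_1\cdots x_r$ is in left normal form and $v_m=\Delta^px_1\cdots x_m$, then
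\begin{equation}\label{nf}
v_m=x\wedge\Delta^{p+m}=x\wedge v_{m-1}\Delta .
\end{equation}

\begin{lem}\label{local}
Let $f\colon G\to\mathbb R$ satisfy \eqref{submod} whenever $x=ga$ and $y=gb$, with $g\in G$ and $a,b$ simple. Then $f$ is submodular.
\end{lem}

\begin{proof}
Given $x,y$, put $g=x\wedge y$ and write $x=ga$, $y=gb$, so that $a\wedge b=1$. We use induction on $\sup a+\sup b$. If $a$ and $b$ are simple there is nothing to prove, so we may assume $\sup a\geqslant2$. Let $a_1=a\wedge\Delta$ and $b'=a_1\vee b$. As $a_1\wedge b=1$, induction gives
$$f(g)+f(gb')\leqslant f(ga_1)+f(gb).$$
We have $b'\pre b\Delta$ and $a\wedge b\Delta=a\wedge a\Delta\wedge b\Delta=a\wedge\Delta=a_1$, whence $a\wedge b'=a_1$. Moreover $\sup(a_1^{-1}a)=\sup a-1$ and $b'\pre a_1\Delta^{\sup b}$. So induction also applies to the pair $ga,gb'$, and gives
$$f(ga_1)+f(g(a\vee b))\leqslant f(ga)+f(gb').$$
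The sum of the two inequalities is \eqref{submod}.
\end{proof}

Write $t^+=\max(t,0)$. Since $|t|=2t^+-t$, inequality \eqref{ineq} is equivalent to
\begin{equation}\label{up}
\sum_{m=1}^r(e_m-e_{m-1})^+\leqslant e_r .
\end{equation}

\begin{lem}\label{variation}
Let $f\colon G\to\mathbb N$ be submodular, with $f(g\Delta)=f(g)$ for all $g$. With $x$ and $v_m$ as above,
$$\sum_{m=1}^r\bigl(f(v_m)-f(v_{m-1})\bigr)^+\leqslant f(x)-\min f.$$
\end{lem}

\begin{proof}
Put $d_m=f(v_m)-f(v_{m-1})$. We construct $z_r=x,z_{r-1},\ldots,z_0$ such that $v_m\pre z_m\pre x$ and $f(z_{m-1})\leqslant f(z_m)-d_m^+$. The lemma then follows from $f(z_0)\geqslant\min f$.

If $d_m\leqslant0$, take $z_{m-1}=z_m$. Otherwise take $z_{m-1}=v_{m-1}\vee z_m\Delta^{-1}$, which lies between $v_{m-1}$ and $x$. By \eqref{nf}, the meet of $v_{m-1}\Delta$ and $z_m$ is $v_m$, and their join is $z_{m-1}\Delta$. Hence $f(v_m)+f(z_{m-1})\leqslant f(v_{m-1})+f(z_m)$, as required.
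\end{proof}

\subsection{Taut representatives}
By an \emph{arc} we mean a simple arc whose ends are at punctures or on the boundary. Consider finitely many disjoint arcs which cut the punctured disk into simply connected pieces. A representative of an oriented curve, transverse to these arcs, spells a cyclic word of crossings. Cancelling consecutive opposite crossings of the same arc leads to a \emph{reduced word}. It depends only on the curve, and it is a cyclic subsequence of the word of every representative.

We shall need representatives which are reduced for two such families at once. The following is a standard minimal position argument.

\begin{lem}\label{taut}
Let $\mathcal A$ be a finite family of arcs, any two of which meet at most once, transversally. Every curve has a representative, transverse to $\mathcal A$ and avoiding the points where arcs meet, such that no subpath between two distinct crossings with an arc $\alpha\in\mathcal A$ is homotopic, relative to its endpoints, to a segment of $\alpha$.
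\end{lem}

\begin{proof}
Take a representative with the fewest crossings with $\mathcal A$, and suppose that a subpath $\gamma$ is homotopic to a segment $\alpha_0$ of $\alpha$. Any other arc meets $\alpha_0$ at most once. If it does meet $\alpha_0$, then it meets $\gamma$, since intersection numbers modulo 2 are homotopy invariants. So replacing a small extension of $\gamma$ by a path which runs alongside $\alpha_0$, and crosses $\alpha$ at most once, lowers the number of crossings. This is a contradiction.
\end{proof}

We call such a representative \emph{taut}. Its word is reduced for every subfamily of $\mathcal A$ of the kind considered above. Also, if a simply connected region meets $\alpha\in\mathcal A$ in a connected set, then a subpath lying in this region crosses $\alpha$ at most once.

\section{The classical case}\label{artin}

In this section we identify the interior of $D_n$ with the plane punctured at $1,\ldots,n$. The generator $\sigma_j$ is the counterclockwise half twist along $[j,j+1]$, and $\Delta$ acts on curves as a rotation through $\pi$.

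\subsection{From curves to words}\label{wordsartin}
Let $u_k$ and $d_k$ be the vertical rays going up and down from the puncture $k$. They cut the plane into strips, so an oriented curve $C$ has a reduced word in the letters $u_k,d_k$. Two consecutive letters of this word are of one of two kinds. Either they are $u_k$ and $d_k$, in some order, and we call them a \emph{turn}; or they lie on adjacent vertical lines and are crossed in the same direction.

Let $T(C)$ be the number of turns, which is at least 2. Cutting the word in the middle of each turn divides it into \emph{strings}. A string passes consecutive punctures, either rightwards or leftwards, and has one letter for each of them.

Two consecutive letters $u_j,d_{j+1}$, in either order, form a \emph{descending bend at $j$}. These are the bending points of \cite{calvez}. Two consecutive letters $d_j,u_{j+1}$, in either order, form an \emph{ascending bend}. For $J\subset\{1,\ldots,n-1\}$, let $P(C,J)$ be the number of descending bends at positions $j\in J$, and let $P(C)$ be their total number. These numbers do not depend on the orientation. The rotation $\Delta$ preserves $T$, and it takes descending bends at $j$ to descending bends at $n-j$.

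\begin{lem}\label{split}
For every curve $C$, we have $e(C)=T(C)-2+2P(C)$.
\end{lem}

\begin{proof}
Every representative crosses the real line between a letter $u$ and a later letter $d$, and vice versa, and no other crossings are needed. So $i(C)$ is the number of changes between $u$ and $d$ in the reduced word, that is, the number of turns and bends.

Give the sign $+$ to a letter $u$ crossed rightwards or a letter $d$ crossed leftwards, and the sign $-$ to the other letters. The sign changes from $+$ to $-$ exactly at the descending bends, and from $-$ to $+$ exactly at the ascending ones. As the word is cyclic, there are as many bends of each kind.
\end{proof}

In particular $e(C)=0$ if and only if the word is $u_i\cdots u_jd_j\cdots d_i$ up to orientation, that is, if and only if $C$ is round.

\subsection{The action of simple braids}
Let $s$ be a simple braid, and let $s(k)$ be the final position of the strand starting at $k$. A pair $i<j$ is an \emph{inversion} of $s$ if $s(i)>s(j)$, that is, if these two strands cross; otherwise it is a \emph{non-inversion}. Let $S(s)$ be the set of $j$ such that the strands starting at $j$ and $j+1$ cross, and $F(s)$ the set of $j$ such that the strands ending at $j$ and $j+1$ cross. We recall three facts (see \cite{elrifaimorton}, \cite[Chapter 9]{echlpt} and \cite{markowsky}).
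\begin{itemize}
\item On simple braids, $\pre$ is the inclusion of inversion sets.
\item The inversion set of $a\vee b$ is the transitive closure of the union of those of $a$ and $b$. The non-inversion set of $a\wedge b$ is the transitive closure of the union of those of $a$ and $b$.
\item Consecutive factors of a left normal form satisfy $S(x_{m+1})\subset F(x_m)$.
\end{itemize}

To read the word of $C^s$, move each puncture $k$ vertically, together with its rays, to the height $y_k=-s(k)$. Then rotate the plane counterclockwise through $\pi/2$, and move the punctures vertically back to the real line. In this motion the real parts of two punctures $i<j$ cross once, positively, if $s(i)>s(j)$, and never otherwise. So the motion is the braid $s$.

We stop the motion just before the rotation. The word of $C$ is then read from the vertical rays, and the word of $C^s$ from the horizontal ones. The right and left rays from the puncture $k$ give the letters $u_{s(k)}$ and $d_{s(k)}$ of $C^s$, and going down for $C$ means going right for $C^s$. Note that $i<j$ is an inversion exactly when $y_i<y_j$. In the next two lemmas we use this picture, with a representative of $C$ which is taut for all $4n$ rays. Both of its words are thus reduced.

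\begin{lem}\label{bends}
For every curve $C$ and every simple braid $s$,
$$P(C,S(s)^c)\leqslant P(C^s,F(s)^c)\qquad\text{and}\qquad P(C^s,F(s))\leqslant P(C,S(s)).$$
\end{lem}

\begin{proof}
Consider a descending bend at $j\notin S(s)$, traversed from $u_j$ to $d_{j+1}$. It is a subpath in the vertical strip between $j$ and $j+1$, which starts above the level $y_j$ and ends below the level $y_{j+1}<y_j$. Inside this strip, the horizontal line through a puncture $k$ belongs to the right ray of $k$ if $k\leqslant j$, and to its left ray if $k>j$. By tautness the subpath crosses each of these lines at most once, so it crosses the levels from $y_j$ down to $y_{j+1}$ in order.

The first of these crossings is on a right ray and the last one is on a left ray. So at some point the subpath crosses the right ray of a puncture $k\leqslant j$, and next the left ray of a puncture $k'>j$ with $s(k')=s(k)+1$. This is a descending bend of $C^s$ at $s(k)$, and $s(k)\notin F(s)$ because $k<k'$. Distinct bends of $C$ are subpaths with disjoint interiors, so they give distinct bends of $C^s$. This proves the first inequality.

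Let $s'=s^{-1}\Delta$. Any two strands of $\Delta=ss'$ cross in exactly one of $s$ and $s'$, so $S(s')^c=F(s)$ and $F(s')^c=\{n-j:j\in S(s)\}$. The first inequality for $C^s$ and $s'$ is therefore the second one for $C$ and $s$.
\end{proof}

We now turn to $T(C^s)$. Write the reduced word of $C$, of length $N$, as an $N$-periodic sequence $(z_q)_{q\in\mathbb Z}$, and put $h(q)=y_k$ if $z_q$ is $u_k$ or $d_k$. A pair $p<q$ is called
\begin{itemize}
\item a \emph{rise} if $z_p$ is a letter $d$, $z_q$ is a letter $u$, and $h(p)\leqslant h(q)$;
\item a \emph{fall} if $z_p$ is a letter $u$, $z_q$ is a letter $d$, and $h(p)\geqslant h(q)$.
\end{itemize}
Rises and falls are the \emph{forced pairs} for $s$. The \emph{step} $t$ is the passage from $z_{t-1}$ to $z_t$, so the steps of $(p,q)$ are the $t$ with $p<t\leqslant q$. A \emph{pattern} is an $N$-periodic map $\eps\colon\mathbb Z\to\{-1,1\}$, and $\var(\eps)$ is its number of sign changes per period. It is \emph{admissible} for $s$ if every rise has a step with $\eps=1$ and every fall has a step with $\eps=-1$.

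Suppose that a rise $(p,q)$ contains a fall $(p',q')$, so that $p<p'<q'<q$. If $h(p)\leqslant h(p')$ then $(p,p')$ is a rise. Otherwise $h(q')\leqslant h(p')<h(p)\leqslant h(q)$, and $(q',q)$ is a rise. The same argument applies with rises and falls exchanged. Hence every forced pair contains one of the same kind which is \emph{minimal}, meaning that it contains no other forced pair. So admissibility needs to be checked only on minimal pairs. Since every turn is a forced pair, a minimal pair either is a turn or lies inside a string.

Let $\kappa(q)$ be the largest $p$ such that $(p,q')$ is forced for some $q'\leqslant q$. Define $\eps_s(q)=1$ if $z_{\kappa(q)}$ is a letter $d$, and $\eps_s(q)=-1$ otherwise.

\begin{lem}\label{patterns}
Every pattern $\eps$ admissible for $s$ satisfies $T(C^s)\leqslant\var(\eps)$. The pattern $\eps_s$ is admissible for $s$, and $T(C^s)=\var(\eps_s)$.
\end{lem}

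\begin{proof}
A turn of $C^s$ is a subpath joining the two horizontal rays of some puncture $k$, inside the horizontal strip just above or just below it. Accordingly it crosses $u_k$ or $d_k$. These two kinds of turns alternate. From a turn above $k$ to the next turn, below $k'$, all levels are crossed downwards, so $y_k\geqslant y_{k'}$; and symmetrically after a turn below a puncture. We thus find $T(C^s)$ letters per period in the word of $C$, such that successive ones form alternately falls and rises. This proves the first assertion.

If $(p,q)$ is a minimal forced pair, then $\kappa(q)=p$. So $\eps_s$ is admissible, and it remains to show that $\var(\eps_s)\leqslant T(C^s)$.

Let $q<q'$ be two successive steps at which $\eps_s$ differs from its preceding value, and put $p=\kappa(q)$, $p'=\kappa(q')$. The nondecreasing function $\kappa$ jumps at $q$ and at $q'$. So $p<p'$, and $(p,q)$ and $(p',q')$ are forced pairs of opposite kinds, say a rise and a fall. We claim that $q\leqslant p'$. Suppose that $p'<q$. If $h(p)\leqslant h(p')$, then $(p,p')$ is a rise and $\kappa(q-1)\geqslant p$, contradicting the jump at $q$. Otherwise $h(q)\geqslant h(p)>h(p')\geqslant h(q')$, so $(q,q')$ is a fall and $\kappa(q')\geqslant q>p'$, which is absurd.

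Hence there are $\var(\eps_s)$ forced pairs per period, alternately rises and falls, no two of which share a step. During a rise $(p,q)$ the curve crosses the level $h(p)$ upwards, and during a fall it crosses this level downwards. So the word of $C^s$ changes direction at least $\var(\eps_s)$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsub}{\rm (a)}]
By Lemma \ref{local}, it suffices to prove that
$$T(C^{a\wedge b})+T(C^{a\vee b})\leqslant T(C^a)+T(C^b)$$
for every curve $C$ and all simple $a,b$. If the step $t$ is a turn, then $\kappa(t)=t-1$, so $\eps_s(t)$ does not depend on $s$.

Consider a rightward string. A letter $d_i$ and a later letter $u_j$ of it form a rise exactly when $(i,j)$ is an inversion. A letter $u_i$ and a later letter $d_j$ form a fall exactly when $(i,j)$ is a non-inversion. For a step $t$ inside the string, consider the turn preceding the string, together with the forced pairs inside the string which end no later than $t$. Then $\eps_s(t)=1$ if and only if the one among them which starts last is a rise. As $s$ increases, rises are gained and falls are lost. Therefore
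\begin{equation}\label{mono}
s\pre s'\quad\Longrightarrow\quad\eps_s(t)\leqslant\eps_{s'}(t).
\end{equation}
In a leftward string all this holds with rises and falls, and the signs $1$ and $-1$, exchanged.

Define $\eps^\wedge=\min(\eps_a,\eps_b)$ and $\eps^\vee=\max(\eps_a,\eps_b)$ inside rightward strings, and the other way round inside leftward strings. At turns, give both the common value of $\eps_a$ and $\eps_b$. Two adjacent steps never lie inside different strings, so comparing the patterns on each pair of adjacent steps gives
$$\var(\eps^\wedge)+\var(\eps^\vee)\leqslant\var(\eps_a)+\var(\eps_b).$$
By Lemma \ref{patterns}, it is enough to show that $\eps^\wedge$ is admissible for $a\wedge b$ and $\eps^\vee$ for $a\vee b$. The condition holds at turns, and by symmetry we need only consider forced pairs inside a rightward string.

A rise for $a\wedge b$ has a step $t$ with $\eps_{a\wedge b}(t)=1$, and then $\eps^\wedge(t)=1$ by \eqref{mono}. Now let $u_i,d_j$ form a fall for $a\wedge b$. There is a chain $i=k_0<\cdots<k_l=j$ in which each link is a non-inversion of $a$ or of $b$. Each $k_\nu$ has a letter in the string, and some link goes from a letter $u$ to a letter $d$. This link is a fall for $a$ or for $b$, so it has a step with $\eps^\wedge=-1$.

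Likewise, a fall for $a\vee b$ has a step with $\eps_{a\vee b}=-1$, where $\eps^\vee=-1$ by \eqref{mono}. A rise for $a\vee b$ is joined by a chain of inversions of $a$ or $b$, one of which goes from a letter $d$ to a letter $u$. So it has a step with $\eps^\vee=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main} in the classical case}
Inequality \eqref{ineq} is preserved by adding sequences, so we may assume that $\cC$ is a single curve $C$. Let $C_m=C^{\Delta^px_1\cdots x_m}$. Theorem \ref{thmsub}(a) and Lemma \ref{variation} give
\begin{equation}\label{Tup}
\sum_{m=1}^r\bigl(T(C_m)-T(C_{m-1})\bigr)^+\leqslant T(C_r)-2.
\end{equation}
Set $x_{r+1}=1$, and write $P(C_m)=\alpha_m+\beta_m$ with $\alpha_m=P(C_m,S(x_{m+1})^c)$ and $\beta_m=P(C_m,S(x_{m+1}))$. Since $S(x_{m+1})\subset F(x_m)$, Lemma \ref{bends} shows that
$$\alpha_{m-1}\leqslant P(C_m,F(x_m)^c)\leqslant\alpha_m,\qquad \beta_m\leqslant P(C_m,F(x_m))\leqslant\beta_{m-1}$$
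for $m=1,\ldots,r$. Hence
\begin{equation}\label{Pup}
\sum_{m=1}^r\bigl(P(C_m)-P(C_{m-1})\bigr)^+\leqslant\alpha_r-\alpha_0\leqslant P(C_r).
\end{equation}
By Lemma \ref{split}, adding \eqref{Tup} to twice \eqref{Pup} gives \eqref{up}, and so \eqref{ineq}. The remaining assertions of the theorem are immediate consequences of \eqref{ineq}.\hfill$\Box$

\section{The dual case}\label{dual}

We now work in $D_n^*$. We recall from \cite{bkl} and \cite{bessis} that the dual simple braids, ordered by $\pre$, correspond to the noncrossing partitions of the punctures, ordered by refinement. The braid associated with a partition turns the convex hull of each block counterclockwise by one vertex. In particular $\delta$ acts on curves as a rotation which permutes the walls, so it preserves lengths.

\subsection{From curves to words}
Let $W_i$ be the wall at the puncture $i$. The length $\|C\|$ is the number of letters in the reduced word of $C$ with respect to the walls. Its parity is that of the sum of the winding numbers of $C$ around the punctures, which braids preserve. So excesses are even.

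\begin{lem}\label{standard}
A simple curve $C$ enclosing $k$ punctures has $\|C\|\geqslant k$, with equality if and only if $C$ is standard. Hence $e(C)=\|C\|-k$.
\end{lem}

\begin{proof}
The curve must cross the wall of each puncture it encloses, and a standard curve crosses these walls once and no others. Conversely, suppose that $\|C\|=k$. Removing bigons gives a simple representative with $k$ crossings, all in the same direction. The outer parts of the $k$ walls are disjoint arcs across the annulus between this representative and the boundary. So the walls are met in their circular order, and $C$ has the same word as the standard curve around the same punctures. Finally, the orbit of $C$ contains a standard curve.
\end{proof}

Cut $D_n^*$ along the walls, and choose a point $b_i$ on the boundary between $W_i$ and $W_{i+1}$, with indices modulo $n$. We regard the result as a polygon $Q$ with $2n$ vertices $p_1,b_1,\ldots,p_n,b_n$ in clockwise order, where $p_i$ is the puncture $i$. Each side of $Q$ contains one bank of one wall. We call the sides $[p_i,b_i]$ \emph{positive}.

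The walls cut a reduced representative of $C$ into \emph{segments}, each joining two distinct sides of $Q$. The list of these pairs of sides is determined by the reduced word.

\subsection{The action of simple braids}
Let $s$ be a simple braid. For a puncture $i$, let $i'$ be the next puncture of its block in the clockwise direction, with $i'=i$ if the block is a singleton.

The braid $s^{-1}$ moves $i$ to $i'$ along a side of the convex hull of their block. It therefore takes $W_i$ to an arc which comes in from the boundary alongside $W_i$, on its clockwise side, and then follows the outside of this hull up to $i'$. After sliding its endpoint along the boundary, this arc becomes the chord of $Q$ from $b_i$ to $p_{i'}$. These $n$ chords are disjoint. For two distinct sides $\alpha,\beta$ of $Q$, let $d_s(\alpha,\beta)$ be the number of these chords which separate $\alpha$ from $\beta$.

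\begin{lem}\label{formula}
We have $\|C^s\|=\sum d_s(\alpha,\beta)$, where the sum runs over the segments of $C$, and $\alpha,\beta$ are the sides joined by the segment.
\end{lem}

\begin{proof}
The length $\|C^s\|$ is the length of the reduced word of $C$ with respect to the images of the walls under $s^{-1}$, that is, with respect to the chords. Take a representative which is taut for the walls and the chords together. Both of its words are reduced. Each segment crosses each chord at most once, so it crosses exactly those chords which separate its two sides.
\end{proof}

The key point is the following property of noncrossing partitions.

\begin{lem}\label{nc}
Divide a finite set of points on a circle into two intervals $I$ and $J$. For a noncrossing partition $\pi$ of these points, let $c(\pi)$ be the number of blocks which meet both $I$ and $J$. Then $c$ is submodular on the lattice of noncrossing partitions.
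\end{lem}

\begin{proof}
Call a block \emph{long} if it meets both intervals. Two long blocks of a noncrossing partition cannot interlace in $I$. So the long blocks are totally ordered by their position along $I$.

Given $\pi$ and $\pi'$, form a bipartite graph whose $c(\pi)+c(\pi')$ vertices are the long blocks of $\pi$ and those of $\pi'$. Join $B$ to $B'$ when $B\cap B'$ is long. The meet $\pi\wedge\pi'$ is the common refinement, so the edges correspond to its long blocks. List the edges in their order along $I$. Along this list both endpoints $B$ and $B'$ move weakly forwards, and at each stage at least one of them moves. So every edge has an endpoint which belongs to no earlier edge, and the graph is a forest. Its number of components is thus
$$c(\pi)+c(\pi')-c(\pi\wedge\pi').$$

The blocks forming one component lie in a single block of $\pi\vee\pi'$. Conversely, every long block $Z$ of $\pi\vee\pi'$ contains a long block of $\pi$ or $\pi'$. Otherwise, splitting $Z$ into $Z\cap I$ and $Z\cap J$ would give a smaller noncrossing upper bound for $\pi$ and $\pi'$. Hence $c(\pi\vee\pi')$ is at most the number of components.
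\end{proof}

\subsection{Proofs of Theorems \ref{thmsub}(b) and \ref{main} in the dual case}
By Lemmas \ref{local} and \ref{formula}, Theorem \ref{thmsub}(b) will follow if $s\mapsto d_s(\alpha,\beta)$ is submodular on simple braids, for any two distinct sides $\alpha,\beta$ of $Q$.

Replace each block $B$ of $s$ by $\widehat B=\{p_i,b_i:i\in B\}$. This gives a noncrossing partition $\widehat s$ of the vertices of $Q$. The map $s\mapsto\widehat s$ is an isomorphism onto the upper interval of those noncrossing partitions in which each $p_i$ lies with $b_i$. In particular it preserves meets and joins.

The sides $\alpha$ and $\beta$ divide the vertices of $Q$ into two intervals $I$ and $J$. Going around $\widehat B$, we follow alternately positive sides $[p_i,b_i]$ and chords $[b_i,p_{i'}]$. Exactly two of these edges join $I$ to $J$ if $\widehat B$ is long, and none does otherwise. A side of $Q$ joins $I$ to $J$ exactly when it is $\alpha$ or $\beta$. Therefore
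$$d_s(\alpha,\beta)=2c(\widehat s)-\nu,$$
where $\nu$ is the number of positive sides among $\alpha$ and $\beta$. As $\nu$ does not depend on $s$, Lemma \ref{nc} completes the proof of Theorem \ref{thmsub}(b).

For a system $\cC$, the function $f(y)=\|\cC^y\|$ is then submodular, being a sum of submodular functions, and $f(y\delta)=f(y)$. Lemma \ref{variation} gives \eqref{up}, which proves Theorem \ref{main}.\hfill$\Box$

\section{Optimality}\label{sharp}

In both settings, let $\sigma_j$ be the half twist of the neighbouring punctures $j$ and $j+1$, which is an atom. In $D_n^*$ let $t_1,\ldots,t_n$ be the basis of the free group dual to the walls. Then $\sigma_j$ acts by Artin's automorphism on $\langle t_j,t_{j+1}\rangle$ and fixes the other generators. As $k$ runs through $\mathbb Z$, the images of $t_j$ under $\sigma_j^k$ have lengths $\ldots,5,3,1,1,3,5,\ldots$, and so do those of $t_{j+1}$.

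\begin{proof}[Proof of Theorem \ref{optimal}]
(a) Let $K_0$ be the standard curve around the first two of three punctures, and let $\sigma=\sigma_2$. The excesses of the curves $K_0^{\sigma^k}$ are $\ldots,4,2,0,2,4,\ldots$ in the classical case and $\ldots,4,2,0,0,2,4,\ldots$ in the dual case. So there are curves $K$ and $K'$, each enclosing two of the three punctures, with
$$e(K)=0,\quad e(K^\sigma)=2,\qquad e(K')=2,\quad e(K'^\sigma)=0.$$
Let $\Gamma$ be the Garside element of $B_3$, and let $1\leqslant m\leqslant r$. Along the factors of $\Gamma^{m-1}\sigma$, followed by trivial factors, the excess of $K^{\Gamma^{1-m}}$ is $0$ before time $m$ and $2$ from time $m$ on. The excess of $K'^{\Gamma^{1-m}}$ is $2$ before time $m$ and $0$ from time $m$ on. Under the trivial braid, $K'$ has constant excess 2.

Now let $(e_m)$ satisfy \eqref{ineq}. Its total decrease $\sum(e_{m-1}-e_m)^+$ is then at most $e_0$, so it is a sum of sequences of these three kinds. For each summand, take a separate group of three consecutive punctures, carrying the corresponding curve and braid. Add one more group, carrying $\sigma^r$ and the standard curve fixed by $\sigma$. Let $x$ be the product of these commuting braids. Its left normal form has $p=0$ and $r$ factors, the $m$th of which is the product of the $m$th factors in the groups. The curves are disjoint and can be made standard simultaneously, so their excesses add up to the given sequence.

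(b) Let $C$ be the standard curve around $2,3,4$, and put $C(i,j)=C^{\sigma_1^i\sigma_4^j}$. The two twists modify separate parts of the reduced word, lying on the two sides of the puncture 3. So $e(C(i,j))=\varphi(i)+\psi(j)$, where $\varphi$ and $\psi$ run through the values listed at the beginning of (a). After shifting $i$ and $j$ if necessary, we have $\varphi(-k)=\psi(-k)=2k$ for $k\geqslant0$, and both functions take all even nonnegative values on $\mathbb N$.

Write $b=2k+2l$ with $k,l\geqslant0$, $2k\leqslant c$ and $2l\leqslant a$. Choose $i,j\geqslant0$ with $\varphi(i)=a-2l$ and $\psi(j)=c-2k$, and let $x=\sigma_1^{-k-i}\sigma_4^{j+l}$. By \eqref{nf}, the braid $x\wedge1=\sigma_1^{-k-i}$ is one of the partial products of the left normal form of $x$. The curve $C(i,-l)$ has excess $a$. Its images under $x\wedge1$ and $x$ are $C(-k,-l)$ and $C(-k,j)$, which have excesses $b$ and $c$.
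\end{proof}

The next example explains why the two structures were treated differently.

\begin{ex}\label{counter}\rm
Consider the classical structure of $B_4$, and let $x=\sigma_1\sigma_3^{-1}$, so that $x\wedge1=\sigma_3^{-1}$ and $x\vee1=\sigma_1$. Let $C$ be the round curve around $2,3$. Its images under $\sigma_1^{\pm1}$, $\sigma_3^{\pm1}$ and $x^{\pm1}$ all have excess 2. Hence
$$e(C^{x\wedge1})+e(C^{x\vee1})=4>2=e(C)+e(C^x),$$
and the classical excess is not submodular.

Now let $\cC$ consist of $C$, $C^{x^{-1}}$ and the round curves around $1,2$ and around $3,4$. Each of these four curves encloses two punctures, and only three round curves do so. So the least excess in the orbit of $\cC$ is 2. It is attained by $\cC$ and by $\cC^x$, whereas $\cC^{x\wedge1}$ has excess 4. Thus Theorem \ref{main} would be false if the classical excess were measured from the minimum over the orbit, as it is in the dual case.
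\end{ex}

\section{Untangling curves}\label{algo}

We end with an algorithmic consequence of Theorem \ref{thmsub}(b). Greedy relaxation of curve diagrams, with a different set of moves, was proposed by Wiest \cite{wiestrelax}. With dual simple braids as moves, the greedy strategy turns out to be exactly optimal. The analogous statement for L-convex functions on $\mathbb Z^n$ is due to Murota and Shioura \cite{ms}; see also \cite{hirai}.

Let $\cC$ be a system in $D_n^*$, given by its reduced words. By submodularity, the simple braids $s$ which minimize $\|\cC^s\|$ are closed under meets, so there is a least one, $s(\cC)$. The algorithm is as follows.
\begin{itemize}
\item[1.] Compute $s=s(\cC)$.
\item[2.] If $s=1$, stop. Otherwise output $s$, replace $\cC$ by $\cC^s$, and return to 1.
\end{itemize}

\begin{thm}\label{greedy}
Among the dual positive braids $y$ with $e(\cC^y)=0$ there is one, $\mu$, which is a prefix of all the others. The algorithm outputs exactly $\sup\mu$ simple braids, and their product is $\mu$. No braid $y$ with $e(\cC^y)=0$ is a product of fewer than $\sup\mu$ simple braids and inverses of simple braids. If $L=\|\cC\|$, the algorithm uses $O(L(L+n^3))$ arithmetic operations.
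\end{thm}

For disjoint simple curves, $\mu$ is the least dual positive braid which makes them all standard.

\begin{proof}
Let $f(y)=\|\cC^y\|$, and let $M$ be the set of braids minimizing $f$. By Theorem \ref{thmsub}(b), $M$ is a sublattice, and $M\delta=M$. So it has a least positive element $\mu$. If $y\in M$ is a product of $k$ simple braids and inverses, $l$ of which are inverses, then $1\pre y\delta^l\pre\delta^k$. Hence $\mu\pre\delta^k$ and $k\geqslant\sup\mu$.

Let $s=s(\cC)$ and $r=\sup\mu$. As $f(s\vee\mu)\geqslant f(\mu)$, submodularity gives $f(s\wedge\mu)\leqslant f(s)$. So $s\pre\mu$ by the minimality of $s$. It follows that $s=1$ if $r=0$, and that $s^{-1}\mu$ plays the role of $\mu$ for $\cC^s$.

Suppose that $r\geqslant1$, and put $\mu'=\mu\delta^{1-r}\in M$. Since $\mu'\pre\delta$, the braid $s\vee\mu'$ is simple, and so $f(s\vee\mu')\geqslant f(s)$. Submodularity now gives $s\wedge\mu'\in M$. Then $(s\wedge\mu')\delta^{r-1}=s\delta^{r-1}\wedge\mu$ is a positive element of $M$, whence $\mu\pre s\delta^{r-1}$. Thus $\sup(s^{-1}\mu)=r-1$, and in particular $s\neq1$. The assertion about the output follows by induction on $r$.

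Each output lowers the length, so there are at most $L$ rounds. We show that a round costs $O(L+n^3)$. Simple braids correspond bijectively to the noncrossing perfect matchings of the vertices of $Q$, through the chords $[b_i,p_{i'}]$. Give the chord $[b_i,p_j]$ the weight $nw$, increased by 1 if $j>i$, where $w$ is the number of segments of $\cC$ whose two sides it separates. All weights are obtained in $O(L+n^2)$ operations, by partial sums in the table counting the segments between each pair of sides. By Lemma \ref{formula}, the matching of a simple braid $s$ with $k$ blocks has weight $n\|\cC^s\|+n-k$. So the lightest matching is that of $s(\cC)$, and dynamic programming over intervals of vertices finds it in $O(n^3)$ operations. Finally, the proof of Lemma \ref{formula} shows that the reduced words of $\cC^s$ are obtained by listing the chords crossed by the successive segments. This takes $O(L+n^3)$ operations.
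\end{proof}

\begin{thebibliography}{99}
\bibitem{bgn} D. Benardete, M. Gutierrez, Z. Nitecki, \textit{A combinatorial approach to reducibility of mapping classes}, Contemp. Math. 150 (1993), 1-31.
\bibitem{bessis} D. Bessis, \textit{The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. (4) 36 (2003), 647-683.
\bibitem{bkl} J. Birman, K.H. Ko, S.J. Lee, \textit{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. 139 (1998), 322-353.
\bibitem{calvez} M. Calvez, \textit{Dual Garside structure and reducibility of braids}, arXiv:1105.3675.
\bibitem{ddgkm} P. Dehornoy, F. Digne, E. Godelle, D. Krammer, J. Michel, \textit{Foundations of Garside theory}, EMS Tracts in Mathematics 22, 2015.
\bibitem{elrifaimorton} E. ElRifai, H. Morton, \textit{Algorithms for positive braids}, Quart. J. Math. Oxford Ser. (2) 45 (1994), 479-497.
\bibitem{echlpt} D.B.A. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson, W. Thurston, \textit{Word processing in groups}, Jones and Bartlett, Boston, 1992.
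\bibitem{godelle} E. Godelle, \textit{Parabolic subgroups of Garside groups II: ribbons}, J. Pure Appl. Algebra 214 (2010), 2044-2062.
\bibitem{gmm} J. Gonz\'alez-Meneses, I. Marin, \textit{Parabolic subgroups of complex braid groups}, arXiv:2208.11938.
\bibitem{gmw} J. Gonz\'alez-Meneses, B. Wiest, \textit{Reducible braids and Garside theory}, Algebr. Geom. Topol. 11 (2011), 2971-3010.
\bibitem{hirai} H. Hirai, \textit{Computing the degree of determinants via discrete convex optimization on Euclidean buildings}, arXiv:1805.11245.
\bibitem{itowiest} T. Ito, B. Wiest, \textit{Lawrence-Krammer-Bigelow representations and dual Garside length of braids}, arXiv:1201.0957.
\bibitem{leelee} E.K. Lee, S.J. Lee, \textit{A Garside-theoretic approach to the reducibility problem in braid groups}, J. Algebra 320 (2008), 783-820.
\bibitem{markowsky} G. Markowsky, \textit{Permutation lattices revisited}, Math. Social Sci. 27 (1994), 59-72.
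\bibitem{murota} K. Murota, \textit{Discrete convex analysis}, SIAM, Philadelphia, 2003.
\bibitem{ms} K. Murota, A. Shioura, \textit{Exact bounds for steepest descent algorithms of L-convex function minimization}, Oper. Res. Lett. 42 (2014), 361-366.
\bibitem{ps} P. Przytycki, J. Schultens, \textit{Contractibility of the Kakimizu complex and symmetric Seifert surfaces}, Trans. Amer. Math. Soc. 364 (2012), 1489-1508.
\bibitem{whitehead} J.H.C. Whitehead, \textit{On equivalent sets of elements in a free group}, Ann. of Math. 37 (1936), 782-800.
\bibitem{wiestrelax} B. Wiest, \textit{An algorithm for the word problem in braid groups}, arXiv:math/0211169.
\bibitem{wiestlength} B. Wiest, \textit{How to read the length of a braid from its curve diagram}, arXiv:0904.0224.
\end{thebibliography}
\end{document}
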